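\documentclass[11pt]{article}

\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{Z}_{\ge0}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BO}{\mathbb{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bv}{\mathbf{v}}
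\newcommand{\bff}{\mathbf{f}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bchi}{\bm{\chi}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\vpi}{\varpi}
\newcommand{\ve}{\varepsilon}
\newcommand{\af}{\mathrm{af}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bra}[1]{[\![#1]\!]}
\newcommand{\pra}[1]{(\!(#1)\!)}
\DeclareMathOperator{\ed}{end}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\AP}{AP}
\newcommand{\bPar}{\overline{\mathrm{Par}}}

\title{\Large\bf Graded sijections for the quantum alcove model\\ and cohomology of semi-infinite Richardson varieties%
\footnote{Key words and phrases: quantum alcove model, sijection, semi-infinite flag manifold, Frobenius splitting, Morse inequalities, signed crystal.
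\newline Mathematics Subject Classification 2020: Primary 05E10; Secondary 14M15, 14N15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary weight $\lambda$, the quantum alcove model is a signed set that depends on a $\lambda$-chain. The sign of an admissible subset $A$ is given by the parity of the number $n(A)$ of negative roots it uses. Kouno, Lenart, and Naito constructed a statistic-preserving sijection between the models of two chains that differ by a Yang-Baxter transformation. We replace the parity by the integer $n(A)$, and we treat all chains at once. We prove that all chains with the same crossings of simple root hyperplanes, in particular all reduced chains, have models containing one common core, with all statistics including $n$ preserved. The rest of each model cancels in pairs whose values of $n$ differ by exactly one. The condition on the chains is necessary even for an ungraded sijection. The proof is type-free, and it interprets $n(A)$ as a cohomological degree on semi-infinite Richardson varieties. As an application, we obtain strong Morse inequalities for the terms of the general Chevalley formula. We also show that the conjectured refinement of the sijections to isomorphisms of signed crystals fails in type $A_2$.
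\end{abstract}

\section{Introduction.}

The quantum alcove model of Lenart and Lubovsky \cite{LL1} extends the alcove model of Lenart and Postnikov \cite{LP1}. In the generality of \cite{LNS}, it assigns a finite set $\CA(w,\Gamma)$ of admissible subsets to a weight $\lambda$, a $\lambda$-chain of roots $\Gamma$, and an element $w$ of the Weyl group $W$. Each admissible subset $A$ carries four statistics $\wt(A)$, $\height(A)$, $\down(A)$, $\ed(A)$, which together we call its \emph{type}. A fifth statistic $n(A)$ counts the negative roots of $\Gamma$ selected by $A$.

If $\lambda$ is dominant and $\Gamma$ is reduced, then $n(A)=0$, and the models for different chains are related by type-preserving bijections \cite{LL2}. In general the cardinality of $\CA(w,\Gamma)$ depends on $\Gamma$, and $A$ enters the Chevalley formula of \cite{LNS} with the sign $(-1)^{n(A)}$. The main theorem of Kouno, Lenart, and Naito \cite[Theorem~1]{KLN} concerns two chains $\Gamma_1,\Gamma_2$ that differ by a Yang-Baxter transformation. It provides a type-preserving \emph{sijection} in the sense of \cite{FK}. This consists of a sign-preserving bijection $Y$ between subsets of $\CA(w,\Gamma_1)$ and $\CA(w,\Gamma_2)$, and of sign-reversing involutions $I_1,I_2$ on the complements. Their proof reduces to rank $2$ and uses matrix computations in types $C_2$ and $G_2$.

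Call a sijection \emph{graded} if $Y$ preserves $n$ and $I_1,I_2$ change $n$ by exactly $\pm1$. Sijections can be composed, but gradedness can be lost in doing so. For instance, a set with three elements of degrees $0,1,2$ has a graded sijection to a point of degree $0$ and another to a point of degree $2$, while there is none between these two points. So information about single Yang-Baxter transformations does not give a graded sijection between distant chains. Our main result gives such sijections for all chains simultaneously.

We say that two $\lambda$-chains have the \emph{same simple crossings} if their alcove paths cross each hyperplane $H_{\alpha_i,k}$, with $\alpha_i$ simple, equally often. This holds for chains related by Yang-Baxter transformations. It also holds for any two reduced chains, and for any two chains that are weakly reduced in the sense of \cite{KLN}.

\begin{ithm}[Theorem~\ref{thm:main}]\label{ithm:main}
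Fix an arbitrary weight $\lambda$, an element $w\in W$, and a class of $\lambda$-chains with the same simple crossings. There is a finite set $\CH$, equipped with statistics $n$, $\wt$, $\height$, $\down$, $\ed$, such that every chain $\Gamma$ in the class admits
\begin{enumerate}
\item an injection $\iota_\Gamma:\CH\to\CA(w,\Gamma)$ that preserves all five statistics, and
\item a type-preserving involution $I_\Gamma$ on $\CA(w,\Gamma)\setminus\iota_\Gamma(\CH)$ with $|n(I_\Gamma(A))-n(A)|=1$.
\end{enumerate}
\end{ithm}

Thus $(I_{\Gamma_1},I_{\Gamma_2},\iota_{\Gamma_2}\iota_{\Gamma_1}^{-1})$ is a graded sijection for any two chains in the class. These sijections form a transitive system, in which the cancelled part of a model does not depend on the chain it is compared with. A local version (Corollary~\ref{cor:local}) contains \cite[Theorems~3.2 and 3.4]{KLN}. The hypothesis on the chains cannot be weakened.

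\begin{ithm}[Theorem~\ref{thm:criterion}]\label{ithm:criterion}
For $w\in W$ and arbitrary $\lambda$-chains $\Gamma_1,\Gamma_2$, the following are equivalent.
\begin{enumerate}
\item There is a type-preserving sijection between $\CA(w,\Gamma_1)$ and $\CA(w,\Gamma_2)$.
\item There is a type-preserving graded sijection between them.
\item The two chains have the same simple crossings.
\end{enumerate}
\end{ithm}

The equivalence of (1) and (3) can also be extracted from \cite[Section~5.1]{KLN}; the new assertion is (2).

The set $\CH$ is a basis of certain cohomology groups on the Richardson varieties $R(w,y)$ of the semi-infinite flag manifold, where $y$ runs over the affine Weyl group. Our method also bounds the cohomology of arbitrary line bundles on these varieties. Write $F\trianglerighteq F'$ if $F-F'$ is $1+u$ times a polynomial with nonnegative coefficients. The remaining notation is explained in Section~\ref{subsec:morse}.

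\begin{ithm}[Theorem~\ref{thm:morse}]\label{ithm:morse}
Let the ground field have positive characteristic, sufficiently large in terms of $w$ and $y$. For every weight $\lambda$ and every weakly reduced $\lambda$-chain $\Gamma$,
\[
\sum_{(A,\bchi)}u^{n(A)}q^{-\height(A)-|\bchi|}e^{\wt(A)}\ \trianglerighteq\ \sum_{d\ge0}u^d\gch H^d\bigl(R(w,y),\CO(\lambda)(-\partial_y)\bigr),
\]
where the sum is over $(A,\bchi)\in\CA(w,\Gamma)\times\bPar(\lambda)$ with $\ed(A)t_{\down(A)+\iota(\bchi)}=y$.
\end{ithm}

At $u=-1$, the left-hand side is the signed sum that occurs in the Chevalley formula of \cite{LNS} and in the character identity \cite[Theorem~3]{KLN}.

A different refinement of the sijections is proposed in \cite[Conjecture~5.21]{KLN}: they should commute with crystal operators defined on the whole model. Proposition~\ref{prop:crystal} gives two obstructions in type $A_2$. First, the model of some reduced chain carries no seminormal crystal structure at all. Second, a quantum Yang-Baxter move fails to commute with an arrow of the partial crystal structure that the conjecture asks to extend.

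Let us describe the proof and its sources. To each alcove we attach the sheaf of a rounded fractional boundary divisor on $R(x,y)$. Crossing a wall gives a short exact sequence, and crossings of simple root hyperplanes are accounted for by a Koszul complex. The main external input is Kato's theorem \cite{K} that these varieties are normal and compatibly Frobenius split; we use the splitting in the standard way \cite{BK}. On $G/B$, rounded fractional boundary divisors and wall-crossing formulas for the resulting $K$-theory classes appear in the work of Koncki and Weber \cite{KW}. See also \cite{SZZ} for wall-crossing of stable bases, and \cite{MNS} for the relation to $\lambda$-chains. For dominant weights on $G/B$, line bundles twisted by half of the boundary of a Richardson variety were used by Brion and Lakshmibai \cite{BL}. Our maps $\iota_\Gamma$ and $I_\Gamma$ come from a dimension count, and we do not give an explicit rule for them.

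Section~\ref{sec:prelim} sets up the model for arbitrary alcove paths. The main results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:appl} contains the proofs of Theorems~\ref{ithm:criterion} and \ref{ithm:morse}, and the discussion of signed crystals.

\section{Preliminaries.}\label{sec:prelim}

\subsection{Basic notation.}
Let $\Delta$ be the root system of a complex simple Lie algebra. We write $\Delta^+$ for the positive roots, and $\alpha_i$, $\vpi_i$ $(i\in I)$ for the simple roots and fundamental weights. Let $P$ be the weight lattice and $Q^\vee$ the coroot lattice, and put $\rho=\sum_i\vpi_i$. The Weyl group $W$ has length function $\ell$ and longest element $w_\circ$. Elements of $W_\af=W\ltimes Q^\vee$ are written $vt_\xi$, and we abbreviate $t_i=t_{\alpha_i^\vee}$. Put $\widehat P=P\oplus\BZ\delta$ and $q=e^\delta$. For $\eta\in P$, set $vt_\xi\eta=v\eta-\pair{\eta}{\xi}\delta$. We will use the fact that every coroot is a primitive vector of $Q^\vee$.

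\subsection{The quantum Bruhat graph.}
The quantum Bruhat graph \cite{BFP} has an edge $v\xrightarrow{\alpha}vs_\alpha$, for $v\in W$ and $\alpha\in\Delta^+$, whenever
\[
\ell(vs_\alpha)=\ell(v)+1-2\epsilon\pair{\rho}{\alpha^\vee}
\]
with $\epsilon=0$ (a Bruhat edge) or $\epsilon=1$ (a quantum edge). For each $\xi\in Q^\vee$, we lift it to an edge
\[
x=vt_\xi\xrightarrow{\ \alpha\ }x'=vs_\alpha t_{\xi+\epsilon\alpha^\vee}
\]
on $W_\af$. The element $\hg(x,\alpha):=v\alpha+\epsilon\delta$ is a positive affine root independent of $\xi$, and
\begin{equation}\label{eq:edge}
x\eta-x'\eta=\pair{\eta}{\alpha^\vee}\,\hg(x,\alpha)\qquad(\eta\in P).
\end{equation}
Each edge increases $\ell(v)+2\pair{\rho}{\xi}$ by one. The lifted edges are the covers of the semi-infinite Bruhat order $\preceq$ (see \cite[Appendix~A]{INS}). The intervals of this order are finite.

\begin{lem}\label{lem:simple}
For all $x\in W_\af$ and $i\in I$ there are edges $x\xrightarrow{\alpha_i}x'\xrightarrow{\alpha_i}xt_i$, and $x'$ is the only element strictly between $x$ and $xt_i$. Two consecutive edges never have the same non-simple label.
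\end{lem}

\begin{proof}
The edges exist because $\ell(vs_{\alpha_i})=\ell(v)\pm1$. Two consecutive edges return to the same element of $W$ exactly when they have the same label $\alpha$. In that case one is a Bruhat edge and the other is a quantum edge. Hence $\pair{\rho}{\alpha^\vee}=1$, and they lead from $x$ to $xt_{\alpha^\vee}$.
\end{proof}

\subsection{The quantum alcove model.}
For $\alpha\in\Delta^+$ and $k\in\BZ$, let $H_{\alpha,k}=\{\nu\in P\otimes\BR\mid\pair{\nu}{\alpha^\vee}=k\}$, with reflection $s_{\alpha,k}$. These hyperplanes cut $P\otimes\BR$ into alcoves. The fundamental alcove $A_\circ$ is given by $0<\pair{\nu}{\alpha^\vee}<1$ for all $\alpha\in\Delta^+$.

An \emph{alcove path} is a sequence $\Pi=(C_0,\dots,C_r)$ of successively adjacent alcoves. Let $H_{\gamma_j,k_j}$, with $\gamma_j\in\Delta^+$, be the hyperplane between $C_{j-1}$ and $C_j$. Step $j$ is \emph{positive} if $\pair{\cdot}{\gamma_j^\vee}>k_j$ on $C_{j-1}$, and \emph{negative} otherwise.

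\begin{dfn}
Let $w\in W$. A subset $A\subset\{1,\dots,r\}$ is \emph{$w$-admissible} if there is a sequence $w=x_0,x_1,\dots,x_r$ in $W_\af$ with $x_{j-1}\xrightarrow{\gamma_j}x_j$ for $j\in A$, and $x_j=x_{j-1}$ for $j\notin A$. We denote the set of these subsets by $\CA(w,\Pi)$. Let $n(A)$ be the number of negative steps in $A$, and put
\[
y(A)=\ed(A)t_{\down(A)}:=x_r,\qquad \omega(A):=-\sum_{j\in A}k_j\,\hg(x_{j-1},\gamma_j).
\]
The \emph{type} of $A$ is the pair $(y(A),\omega(A))\in W_\af\times\widehat P$.
\end{dfn}

For $\lambda\in P$, a \emph{$\lambda$-chain} $\Gamma=(\beta_1,\dots,\beta_r)$ encodes an alcove path $\Pi$ from $A_\circ+\lambda$ to $A_\circ$. Here $\beta_j=\gamma_j$ for a positive step and $\beta_j=-\gamma_j$ for a negative one. We identify $\Gamma$ with $\Pi$, and call it \emph{reduced} if $r$ is minimal. Our path is the translate by $\lambda$ of the one in \cite{LNS,KLN}. After this translation, their statistics for $A=\{j_1<\dots<j_m\}$ read
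\[
\wt(A)=w\lambda-ws_{\gamma_{j_1},k_{j_1}}\cdots s_{\gamma_{j_m},k_{j_m}}(0),\qquad
\height(A)=\sum_{j\in A,\ \text{quantum}}k_j .
\]
Expanding the product of reflections gives
\begin{equation}\label{eq:omega}
\omega(A)=\wt(A)-w\lambda-\height(A)\delta .
\end{equation}
So the notion of type agrees with the one in the Introduction.

Let $\mm(\Pi)$ be the multiset containing one pair $(i,k)$ for each positive step of $\Pi$ across $H_{\alpha_i,k}$. The endpoints of $\Pi$ determine, for each hyperplane, the difference between the numbers of positive and negative crossings. Hence two paths with the same endpoints have the same simple crossings if and only if they have the same $\mm$. A $\lambda$-chain is \emph{weakly reduced} if there is no $i$ for which it contains both $\alpha_i$ and $-\alpha_i$. Reduced chains have this property. For a weakly reduced chain,
\begin{equation}\label{eq:wr}
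\mm(\Gamma)=\{(i,k)\mid i\in I,\ 1\le k\le\pair{\lambda}{\alpha_i^\vee}\}.
\end{equation}

\section{Graded sijections.}\label{sec:main}

\subsection{The common core.}
Let $C,C_*$ be alcoves and let $\mm$ be a finite multiset in $I\times\BZ$. We denote by $\AP(C,C_*,\mm)$ the set of alcove paths $\Pi$ from $C$ to $C_*$ with $\mm(\Pi)=\mm$.

\begin{thm}\label{thm:main}
Let $w\in W$, and suppose that $\AP(C,C_*,\mm)\ne\emptyset$. There is a finite set $\CH$, whose elements have a type and a degree $n$, such that every $\Pi\in\AP(C,C_*,\mm)$ admits
\begin{enumerate}
\item an injection $\iota_\Pi:\CH\to\CA(w,\Pi)$ that preserves the type and $n$, and
\item an involution $I_\Pi$ on $\CA(w,\Pi)\setminus\iota_\Pi(\CH)$ that preserves the type and changes $n$ by $\pm1$.
\end{enumerate}
\end{thm}

Theorem~\ref{ithm:main} is the case $C=A_\circ+\lambda$, $C_*=A_\circ$.

\subsection{Local moves.}
Since the endpoints in Theorem~\ref{thm:main} are arbitrary, it applies to segments of chains.

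\begin{cor}\label{cor:local}
Let $\Gamma_2$ be obtained from a $\lambda$-chain $\Gamma_1$ by replacing a segment $\Pi_1$ with a path $\Pi_2$ that has the same endpoints and satisfies $\mm(\Pi_2)=\mm(\Pi_1)$. Then there is a type-preserving graded sijection between $\CA(w,\Gamma_1)$ and $\CA(w,\Gamma_2)$ that changes admissible subsets only inside the segment, and preserves the element of $W_\af$ reached at the end of the segment.
\end{cor}

\begin{proof}
Fix the part of an admissible subset before the segment, and let $vt_\xi$ be the element it reaches. Apply the graded sijection between $\CA(v,\Pi_1)$ and $\CA(v,\Pi_2)$ given by Theorem~\ref{thm:main}. It preserves the element reached after the segment, so the remaining part stays admissible. The statistics $n$ and $\omega$ are sums over the three parts.
\end{proof}

\begin{rem}
A Yang-Baxter transformation replaces a segment by one that crosses the same hyperplanes, in the same directions, in the reverse order. So Corollary~\ref{cor:local} contains \cite[Theorems~3.2 and 3.4]{KLN}. Outside type $G_2$, by \cite[Proposition~4.3]{KLN}, the two segments together have at most two admissible subsets with a given start, $\ed$, and $\down$. The sijection on the segments is then unique, so the moves of \cite{KLN} are graded in these types.
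\end{rem}

\section{Proofs of main results.}\label{sec:proofs}

\subsection{Semi-infinite Richardson varieties.}
We recall the facts we need from \cite{K} (see also \cite{FM,KNS}); our conventions differ from those of \cite{K} by the Chevalley involution.

Let $G$ be the simply connected simple group with root system $\Delta$ over an algebraically closed field $\Bbbk$ of characteristic $p>2$. Let $T$ be a maximal torus, and let $B=TN$ and $B^-=TN^-$ be opposite Borel subgroups. We write $\sx_\beta(\cdot)$ for the root subgroups. Let $V_i$ be the Weyl module of highest weight $\vpi_i$, with highest weight vector $\bv^i$. Fix lifts $\dot v$ of the elements $v\in W$, and for $x=vt_\xi$ put
\[
\bv^i_x=z^{\pair{\vpi_i}{\xi}}\dot v\,\bv^i,\qquad \bv_x=(\bv_x^i)_{i\in I}.
\]
The semi-infinite flag manifold is the $G\pra{z}$-orbit of $[\bv_e]$ in $\prod_i\BP(V_i\pra{z})$. Let $\bU\subset G\bra{z}$ be the preimage of $N^-$ under evaluation at $z=0$. Its orbits are the sets $\BO(x)=\bU[\bv_x]$, and their closures are $\bQ(x)=\bigsqcup_{x'\succeq x}\BO(x')$.

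Write points as $[\bff]$ with $\bff=(\bff_i)_{i\in I}$. Multiplying $\bff_i$ by $z$ maps $\BO(x)$ onto $\BO(xt_i)$. Multiplying $\bff_i$ by a unit of $\Bbbk\bra{z}$ preserves every $\BO(x)$, because this operation commutes with $\bU$ and agrees at $[\bv_x]$ with the action of an element of $T\bra{z}$.

Symmetrically, let $\bI^-\subset G\bra{z^{-1}}$ be the preimage of $B$, and let $\bQ^-(y)$ be the closure of $\bI^-[\bv_y]$ in $\prod_i\BP(V_i\pra{z^{-1}})$. For these orbits the closure order is reversed. The \emph{Richardson variety}
\[
R(x,y)=\bQ(x)\cap\bQ^-(y)
\]
consists of tuples of Laurent polynomials with bounded exponents. It is projective of finite type, and it is nonempty exactly when $x\preceq y$. In that case it contains $[\bv_x]$ and $[\bv_y]$.

\begin{thm}[{\cite[Theorem~B]{K}}]\label{thm:kato}
Let $x\preceq y$. The scheme $R(x,y)$ is reduced, and it has a Frobenius splitting compatible with every $R(x',y')$ contained in it. If $p$ is sufficiently large, then $R(x,y)$ is irreducible and normal.
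\end{thm}

Fix $w\in W$ and $y\succeq w$. Choose $p$ so large that the finitely many varieties $R(x,y')$ with $w\preceq x\preceq y'\preceq y$ are irreducible and normal. From now on $x\succeq w$, and $R_x:=R(x,y)$, which may be empty.

For $\eta\in P$, let $\CO(\eta)$ be the line bundle of multidegree $(\pair{\eta}{\alpha_i^\vee})_i$; thus $\CO(\rho)$ is ample. We assign the degree $\kappa-m\delta$ to the vectors in $z^m(V_i)_\kappa$, and also to the coordinates dual to them. Since $R_x$ is stable under $T$ and under rescaling $z$, this gives $\widehat P$-gradings on the spaces of sections and the cohomology groups below. We write $\gch$ for the corresponding character.

Let $\sigma_x^i(\bff)$ be the coefficient of $\bv^i_x$ in $\bff_i$, and put $\sigma_x^\eta=\prod_i(\sigma^i_x)^{\pair{\eta}{\alpha_i^\vee}}$. This is a rational section of $\CO(\eta)$ of degree $x\eta$.

An element of $\bU$ changes a homogeneous vector only by terms whose degrees are lower by nonzero sums of positive affine roots. Hence
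\begin{equation}\label{eq:inv}
\sigma^i_x(g\bv_x)=1\qquad(g\in\bU).
\end{equation}
For the same reason, by \eqref{eq:edge}, $\sigma_x^\rho$ vanishes on $\BO(x')$ whenever $x'\succ x$. So the zero locus of $\sigma^\rho_x$ on $R_x$ is the union of the varieties $R_{x'}$ over the edges $x\to x'$ with $x'\preceq y$. They are irreducible and none contains another, so they are prime divisors. Symmetrically, the components of the zero locus of $\sigma_y^\rho$ are the nonempty $R(x,y')$ with $y'\to y$. We call all of these \emph{boundary divisors}, and write $R_x^\circ$ for the complement of their union. No divisor is of both kinds, since $\sigma_y^\rho$ is nonzero at $[\bv_y]\in R_{x'}$.

\subsection{Divisors of the extremal coordinates.}
The following is the semi-infinite analogue of Chevalley's divisor formula.

\begin{prop}\label{prop:div}
Let $x\xrightarrow{\alpha}x'\preceq y$ and $\eta\in P$. The order of $\sigma_x^\eta$ along the divisor $R_{x'}\subset R_x$ is $\pair{\eta}{\alpha^\vee}$. If this number is zero, then $\sigma_x^\eta$ restricts on $R_{x'}$ to a nonzero constant multiple of $\sigma_{x'}^\eta$.
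\end{prop}

\begin{proof}
Write $x=vt_\xi$, $\hg(x,\alpha)=v\alpha+\epsilon\delta$, and $d_i=\pair{\vpi_i}{\alpha^\vee}$. A computation in $SL_2$ gives, for $s\ne0$,
\begin{equation}\label{eq:sl2}
\sx_{v\alpha}(sz^{-\epsilon})\,\bv^i_{x'}=c_is^{d_i}\,\sx_{-v\alpha}(s^{-1}z^{\epsilon})\,\bv^i_x,
\end{equation}
with constants $c_i\ne0$ that depend only on the edge. Note that $\sx_{-v\alpha}(s^{-1}z^\epsilon)\in\bU$.

Take a general point of $R_{x'}$. By normality, we may assume that $R_x$ is smooth at this point and that it lies on no other boundary divisor. It has the form $[g\bv_{x'}]$ with $g\in\bU$.

The multiplication map $\bU\times(\bI^-\cap G[z^{-1}])\to G\pra{z}$ is an open immersion; this follows by combining the big cell of the loop group \cite{F} with the big cell $N^-B$ of $G$. Hence, for $s$ in a Zariski neighborhood of $0\in\BA^1$, we can write
\[
g\,\sx_{v\alpha}(sz^{-\epsilon})\,g^{-1}=b_+(s)b_-(s),\qquad b_+(s)\in\bU,\quad b_-(s)\in\bI^-\cap G[z^{-1}],
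\]
where $b_\pm$ are regular in $s$ and $b_\pm(0)=1$. Consider the curve
\[
\bff(s)=b_-(s)\,g\bv_{x'}=b_+(s)^{-1}g\,\sx_{v\alpha}(sz^{-\epsilon})\,\bv_{x'} .
\]
The first expression shows that $\bff(s)$ is a regular family of Laurent polynomials with $[\bff(s)]\in\bQ^-(y)$. The second, together with \eqref{eq:sl2} and \eqref{eq:inv}, shows that $[\bff(s)]\in\BO(x)$ for $s\neq0$ and that
\[
\sigma_x^i(\bff(s))=c_is^{d_i}.
\]
So this is a curve in $R_x$ through the chosen point.

Let $m_i$ be the order of $\sigma_x^i$ along $R_{x'}$. Let $m$ be the order at $s=0$, on the curve, of a local equation of $R_{x'}$. Then $d_i=mm_i$ for all $i$. Since $\alpha^\vee$ is primitive, $m=1$, and the first assertion follows.

If $\pair{\eta}{\alpha^\vee}=0$, then $\sigma_x^\eta/\sigma_{x'}^\eta$ is regular at the chosen point. We evaluate it along the curve, using $\sigma^i_{x'}(\bff(0))=1$. Its value is $\prod_ic_i^{\pair{\eta}{\alpha_i^\vee}}$, which does not depend on the point.
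\end{proof}

For $\nu\in P\otimes\BR$, let $D_x(\nu)$ and $E_x(\nu)$ be the divisors on $R_x$ obtained by extending $\eta\mapsto\dv\sigma_x^\eta$ and $\eta\mapsto\dv\sigma_y^\eta$ linearly. Proposition~\ref{prop:div} says that
\begin{equation}\label{eq:D}
D_x(\nu)=\sum_{x\xrightarrow{\alpha}x'\preceq y}\pair{\nu}{\alpha^\vee}R_{x'} .
\end{equation}

\subsection{Sheaves attached to alcoves.}
For a divisor $D$ with real coefficients, $\CO(D)$ denotes the sheaf of rational functions $f$ with $\dv f+D\ge0$. It depends only on the round-down $\lfloor D\rfloor$.

Extend the splitting of Theorem~\ref{thm:kato} to an additive map $\varphi$ on the function field of $R_x$. It satisfies $\varphi(f^pg)=f\varphi(g)$ and $\varphi(1)=1$.

\begin{lem}\label{lem:frob}
If $D$ is supported on boundary divisors, then $\varphi$ maps $\CO(pD)$ to $\CO(D)$. Hence $\varphi^e$ is a left inverse of the map $\CO(D)\to\CO(p^eD)$, $f\mapsto f^{p^e}$.
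\end{lem}

\begin{proof}
Let $\pi$ be a uniformizer along a boundary divisor. Write $f=\pi^{pa+b}f_0$, where $f_0$ is a unit and $0\le b<p$. Then $\varphi(f)=\pi^a\varphi(\pi^bf_0)$ has order at least $a$. If $b>0$, it has order at least $a+1$ by compatibility. In both cases its order is at least $(pa+b)/p$. Along any other prime divisor, $\varphi$ preserves regularity.
\end{proof}

Fix an alcove $C_*$ and a point $\nu_*\in C_*\cap P[1/p]$. For an alcove $C$, define
\[
\CF_x(C):=\CO_{R_x}\bigl(D_x(\nu)-E_x(\nu_*)\bigr),\qquad\nu\in C.
\]
By \eqref{eq:D}, this does not depend on $\nu$. We regard it as a coherent sheaf on $R_w$, which is zero if $x\not\preceq y$.

\begin{lem}\label{lem:terminal}
If $x\ne y$, then all cohomology groups of $\CF_x(C_*)$ vanish. For $x=y$, the only nonzero group is $H^0=\Bbbk$, in degree $0\in\widehat P$.
\end{lem}

\begin{proof}
The section $\sigma_y^\rho$ of an ample bundle has no zero on $R_y$, so $R_y$ is a point. This settles the case $x=y$.

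Let $x\prec y$ and $D=D_x(\nu_*)-E_x(\nu_*)$. A positive multiple of $D$ is principal. So if $f\ne0$ and $\dv f+D\ge0$ on the projective variety $R_x$, then $\dv f+D=0$. This is impossible, since the sum \eqref{eq:D} is nonempty and its coefficients at $\nu_*$ are not integers. Thus $H^0=0$.

Next, choose $c$ with $\nu_*+p^{-c}\rho\in C_*$, and use this point as $\nu$. By Lemma~\ref{lem:frob}, $H^d(\CF_x(C_*))$ embeds in $H^d(R_x,\CO(p^{e-c}\rho))$ for all large $e$. For $d>0$ and $e$ large, this group is zero by Serre vanishing.
\end{proof}

We write $\langle\kappa\rangle$ for the shift of grading that multiplies $\gch$ by $e^\kappa$. Let $C_+$ and $C_-$ be adjacent alcoves separated by $H_{\alpha,k}$, with $\pair{\cdot}{\alpha^\vee}>k$ on $C_+$. Choose $\eta\in P$ with $\pair{\eta}{\alpha^\vee}=k$. Using this one $\eta$ for all $x\preceq y$, define rational functions $\psi_x=\sigma_x^\eta/\sigma_y^\eta$ on $R_x$.

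\begin{prop}\label{prop:wall}
If no edge labeled $\alpha$ starts at $x$, then $\CF_x(C_-)=\CF_x(C_+)$. If $x\xrightarrow{\alpha}x'$, then there is a graded exact sequence
\[
0\longrightarrow\CF_x(C_-)\longrightarrow\CF_x(C_+)\xrightarrow{\ \res\ }\CF_{x'}(C_+)\langle-k\hg(x,\alpha)\rangle\longrightarrow0,
\]
where $\res(f)=(f\psi_x)|_{R_{x'}}/\psi_{x'}$ if $x'\preceq y$, and $\res=0$ otherwise.
\end{prop}

\begin{proof}
By \eqref{eq:D}, only the case $x\xrightarrow{\alpha}x'\preceq y$ needs proof. Choose $\nu_0\in P[1/p]$ in the relative interior of the common facet of $C_\pm$. This is possible because $P[1/p]\cap H_{\alpha,k}$ is dense in $H_{\alpha,k}$. The point $\nu_0$ gives the same round-downs as the points of $C_+$. So multiplication by $\psi_x$ and by $\psi_{x'}$ identifies $\CF_x(C_+)$ and $\CF_{x'}(C_+)$ with $\CO(D)$ and $\CO(D')$, where
\[
D=D_x(\nu_0-\eta)-E_x(\nu_*-\eta),\qquad D'=D_{x'}(\nu_0-\eta)-E_{x'}(\nu_*-\eta).
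\]
It also identifies $\CF_x(C_-)$ with $\CO(D-R_{x'})$.

Take $e$ with $p^e\nu_0,\,p^e\nu_*\in P$. Since $\pair{\nu_0-\eta}{\alpha^\vee}=0$, Proposition~\ref{prop:div} shows that the Cartier divisor $p^eD$ does not contain $R_{x'}$, and that it restricts to $p^eD'$. So restriction of functions is a surjection of sheaves $\CO(p^eD)\to\CO(p^eD')$.

By taking $p^e$-th powers, we see that restriction also maps $\CO(D)$ to $\CO(D')$. Its kernel is $\CO(D-R_{x'})$. To prove surjectivity, let $g$ be a local section of $\CO(D')$, and lift $g^{p^e}$ locally to a section $f$ of $\CO(p^eD)$. Then $\varphi^e(f)$ is a section of $\CO(D)$ by Lemma~\ref{lem:frob}. It restricts to $g$, because $\varphi$ is compatible with $R_{x'}$.

Finally, $\res$ raises degrees by $x\eta-x'\eta$, which equals $k\hg(x,\alpha)$ by \eqref{eq:edge}.
\end{proof}

If $\alpha$ is not simple, then $\CF_{x'}(C_+)=\CF_{x'}(C_-)$ by Lemma~\ref{lem:simple}. The exact sequence then matches the choice between omitting and selecting a step. If $\alpha$ is simple, this equality fails in general, and we need one more construction.

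\subsection{Operators attached to simple root hyperplanes.}
Let $xt_i\preceq y$. Adding a defect to a quasi-map, as in \cite{FM}, gives a morphism
\[
\mu_i:R_{xt_i}\times\BA^1\longrightarrow R_x,
\]
which sends $([\bff],a)$ to the point obtained by multiplying $\bff_i$ by $1+az^{-1}$. For $a=0$ this is the inclusion. For $a\ne0$, the factor is a unit of $\Bbbk\bra{z^{-1}}$, and it is also $z^{-1}$ times a unit of $\Bbbk\bra{z}$. So the image does lie in $R_x$. Looking at the lowest and the highest powers of $z$, we find
\begin{equation}\label{eq:pull}
\mu_i^*\sigma_x^\eta=a^{\pair{\eta}{\alpha_i^\vee}}\sigma_{xt_i}^\eta,\qquad\mu_i^*\sigma_y^\eta=\sigma_y^\eta\qquad(\eta\in P).
\end{equation}
Thus $\mu_i$ maps $R^\circ_{xt_i}\times(\BA^1\setminus\{0\})$ into $R_x^\circ$, and
\begin{equation}\label{eq:pullD}
\mu_i^*\bigl(D_x(\nu)-E_x(\nu')\bigr)=\bigl(D_{xt_i}(\nu)-E_{xt_i}(\nu')\bigr)\times\BA^1+\pair{\nu}{\alpha_i^\vee}\{a=0\}.
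\end{equation}

Let $f$ be a section of $\CF_x(C)$ on an open set $U$ that meets $R_{xt_i}$. Then $\mu_i^*f$ is a well-defined rational function. We define rational functions $\Theta_{i,k}f$ on $R_{xt_i}$ by the Laurent expansion at $a=0$:
\[
\mu_i^*f=\sum_{k\in\BZ}(\Theta_{i,k}f)\,a^{-k}.
\]
If $U\cap R_{xt_i}=\emptyset$, we put $\Theta_{i,k}f=0$.

\begin{prop}\label{prop:theta}
\begin{enumerate}
\item Each $\Theta_{i,k}$ is a graded $\Bbbk$-linear map of sheaves $\CF_x(C)\to\CF_{xt_i}(C)\langle-k\delta\rangle$.
\item These maps commute with one another.
\item They commute with both maps in the sequences of Proposition~\ref{prop:wall}, for every wall.
\item If $C_+$ and $C_-$ are separated by $H_{\alpha_i,k}$, then $\Theta_{i,k}=\res\circ\res$ on $\CF_x(C_+)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the following observation throughout. If $(S,\mathfrak n)$ is a local ring, then the elements of $S[a]_{(\mathfrak n,a)}$ expand in $S\bra{a}$, compatibly with local homomorphisms $S\to S'$. In each part we may assume that $U$ meets the support of the target sheaf.

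(1) Take a rational point $\nu\in C$. Since the divisors involved are $\mathbb Q$-Cartier, we can pull back the inequality defining $\CF_x(C)$. Thus $\dv\mu_i^*f$ plus the divisor \eqref{eq:pullD}, with $\nu'=\nu_*$, is effective on $\mu_i^{-1}(U)$.

Let $Z$ be a prime divisor of $R_{xt_i}$ that meets $U$. Let $\pi$ be a uniformizer along $Z$, and let $d$ be the coefficient of $Z$ in $D_{xt_i}(\nu)-E_{xt_i}(\nu_*)$. By normality, $\pi^{\lfloor d\rfloor}a^M\mu_i^*f$ is regular at the generic point of $Z\times\{0\}$ for large $M$. So $\Theta_{i,k}f$ has order at least $-\lfloor d\rfloor$ along $Z$, as required. The map $\mu_i^*$ is graded if we give $a$ the degree $\delta$, and this gives the shift.

(2) Let $F$ be the pullback of $f$ under the map $R_{xt_it_j}\times\BA^2\to R_x$ that multiplies $\bff_i$ by $1+az^{-1}$ and $\bff_j$ by $1+a'z^{-1}$; here $i=j$ is allowed. By \eqref{eq:pullD}, near the generic point of $R_{xt_it_j}\times\{(0,0)\}$, the function $F$ has poles only along $aa'=0$. So it has a double Laurent expansion, which can be computed in either order.

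The map $\mu_j$ sends the generic point of $R_{xt_it_j}\times\BA^1$ to a point $\zeta\in U\cap R_{xt_i}^\circ$. For large $M$, the function $a^M\mu_i^*f$ is regular at $(\zeta,0)$. Hence the coefficient of $a^{-k}$ in $F$ is $\mu_j^*\Theta_{i,k}f$. The coefficient of $a^{-k}a'^{-l}$ is therefore $\Theta_{j,l}\Theta_{i,k}f$. By symmetry, it is also $\Theta_{i,k}\Theta_{j,l}f$.

(3) The definition of $\Theta_{i,l}$ does not involve the alcove, so it commutes with the inclusions. Let $x\xrightarrow{\alpha}x'$, let $f$ be a section of $\CF_x(C_+)$, and put $g=f\psi_x$. Then $g$ is a section of the sheaf $\CO(D)$ from the proof of Proposition~\ref{prop:wall}. The support of $D$ does not meet $R_{x'}^\circ$, so $g$ is regular on $U\cap R^\circ_{x'}$. Therefore
\[
(\mu_i^*g)|_{R_{x't_i}\times\BA^1}=\mu_i^*(g|_{R_{x'}}).
\]
By \eqref{eq:pullD}, $a^M\mu_i^*g$ is regular at the generic point of $R_{x't_i}\times\{0\}$ for large $M$. So the restriction on the left can be computed coefficient by coefficient. Comparing the coefficients of $a^{\pair{\eta}{\alpha_i^\vee}-l}$ and using \eqref{eq:pull}, we get
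\[
(\psi_{xt_i}\Theta_{i,l}f)|_{R_{x't_i}}=\psi_{x't_i}\,\Theta_{i,l}(\res f).
\]
This says that $\res\circ\,\Theta_{i,l}=\Theta_{i,l}\circ\res$.

(4) Now $x\xrightarrow{\alpha_i}x'\xrightarrow{\alpha_i}xt_i$. By Lemma~\ref{lem:simple}, $R_{x'}$ is the only boundary divisor of $R_x$ that contains $R_{xt_i}$. So $g=f\psi_x$ is regular at the generic point of $R_{xt_i}$, and $\res(\res f)=g|_{R_{xt_i}}/\psi_{xt_i}$. On the other hand, $g|_{R_{xt_i}}$ is the value at $a=0$ of $\mu_i^*g=a^k\psi_{xt_i}\mu_i^*f$. This value is $\psi_{xt_i}\Theta_{i,k}f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
Cover $R_w$ by finitely many affine open sets, each defined by the nonvanishing of one homogeneous coordinate in every factor. Let $\check C(\cdot)$ be the corresponding \v Cech complex. For our sheaves it is $\widehat P$-graded and computes cohomology. It also takes the sequences of Proposition~\ref{prop:wall} to exact sequences of complexes.

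Let $\mm=\{(i_1,k_1),\dots,(i_s,k_s)\}$ be a multiset. For $J\subset\{1,\dots,s\}$, put $t_J=\prod_{j\in J}t_{i_j}$ and $k_J=\sum_{j\in J}k_j$. By Proposition~\ref{prop:theta}\,(1) and (2), the operators $\Theta_{i_j,k_j}$ define a Koszul complex of \v Cech complexes. We denote its total complex by
\[
K(x,C,\mm)=\bigoplus_{J}\check C\bigl(\CF_{xt_J}(C)\bigr)\langle-k_J\delta\rangle[-|J|].
\]
Up to isomorphism, it does not depend on the numbering of $\mm$. Its cohomology is finite-dimensional. Put
\[
h(x,C,\mm)=\sum_du^d\gch H^d\bigl(K(x,C,\mm)\bigr)\in\BN[u][\widehat P].
\]
By Lemma~\ref{lem:terminal},
\begin{equation}\label{eq:terminal}
h(x,C_*,\emptyset)=\begin{cases}1&\text{if }x=y,\\0&\text{otherwise.}\end{cases}
\end{equation}

Recall that $F'\trianglelefteq F$ means $F-F'\in(1+u)\BN[u][\widehat P]$. This relation is transitive, and it is compatible with sums and with multiplication by monomials. Let $0\to K'\to K\to K''\to0$ be an exact sequence of graded complexes, with Poincar\'e polynomials $h',h,h''$. The long exact sequence gives
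\begin{equation}\label{eq:les}
h\trianglelefteq h'+h'',\qquad h'\trianglelefteq h+uh''.
\end{equation}
Indeed, each difference is $(1+u)\sum_du^d\gch M_d$. Here $M_d$ is the image of $H^d(K'')\to H^{d+1}(K')$ in the first case, and the image of $H^d(K)\to H^d(K'')$ in the second.

\begin{lem}\label{lem:step}
Consider a step from $C$ to $C'$ across $H_{\alpha,k}$. Put $d=0$ if it is positive and $d=1$ if it is negative. Let $\mm^+$ be $\mm$ with one copy of $(i,k)$ added if the step is positive and $\alpha=\alpha_i$, and let $\mm^+=\mm$ otherwise. Then
\[
h(x,C,\mm^+)\ \trianglelefteq\ h(x,C',\mm)+u^de^{-k\hg(x,\alpha)}h(x',C',\mm),
\]
where $x\xrightarrow{\alpha}x'$, and the last term is omitted if there is no such edge.
\end{lem}

\begin{proof}
The existence of the edge and the root $\hg=\hg(x,\alpha)$ are unchanged when $x$ is replaced by $xt_J$. If there is no edge, then $\alpha$ is not simple and $K(x,C,\mm)=K(x,C',\mm)$. Otherwise, Propositions~\ref{prop:wall} and \ref{prop:theta}\,(3) give an exact sequence of complexes
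\begin{equation}\label{eq:K}
0\to K(x,C_-,\mm)\to K(x,C_+,\mm)\xrightarrow{\res}K(x',C_+,\mm)\langle-k\hg\rangle\to0 .
\end{equation}

For a negative step, $(C,C')=(C_-,C_+)$, and we apply the second inequality in \eqref{eq:les}. For a positive step with $\alpha$ not simple, $K(x',C_+,\mm)=K(x',C_-,\mm)$ by Lemma~\ref{lem:simple}, and we apply the first.

Finally, let the step be positive with $\alpha=\alpha_i$. The complex $K(x,C_+,\mm^+)$ is the mapping cone, shifted by $[-1]$, of
\[
\Theta_{i,k}:K(x,C_+,\mm)\longrightarrow K(xt_i,C_+,\mm)\langle-k\delta\rangle .
\]
By Proposition~\ref{prop:theta}\,(4), this map is the composite of the surjections in \eqref{eq:K} for $x$ and for $x'$. So it is surjective, and $K(x,C_+,\mm^+)$ is quasi-isomorphic to its kernel. This kernel fits into an exact sequence
\[
0\to K(x,C_-,\mm)\to\ker\Theta_{i,k}\to K(x',C_-,\mm)\langle-k\hg\rangle\to0 .
\]
The first inequality in \eqref{eq:les} completes the proof.
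\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi\in\AP(C,C_*,\mm)$. Start from $h(w,C,\mm)$ and apply Lemma~\ref{lem:step} to the steps of $\Pi$ in order. Each positive step across a simple root hyperplane removes its pair from $\mm$, so we end with the empty multiset. The resulting terms are indexed by the $w$-admissible subsets $A$: a step belongs to $A$ when the second summand is chosen. The term of $A$ is $u^{n(A)}e^{\omega(A)}h(y(A),C_*,\emptyset)$. By \eqref{eq:terminal},
\begin{equation}\label{eq:main}
\sum_{A\in\CA(w,\Pi),\ y(A)=y}u^{n(A)}e^{\omega(A)}\ \trianglerighteq\ h(w,C,\mm).
\end{equation}
Neither the right-hand side nor the choices of $p$ and $\nu_*$ depend on $\Pi$.

Do this for each $y\succeq w$. For a type $(y,\kappa)$, let $h_d$ be the coefficient of $u^de^\kappa$ in $h(w,C,\mm)$. Let $\CH$ have $h_d$ elements of this type with $n=d$. By \eqref{eq:main}, there are integers $g_d\ge0$, with $g_{-1}=0$, such that $\CA(w,\Pi)$ has exactly $h_d+g_d+g_{d-1}$ elements of this type with $n=d$. Divide them into three sets of sizes $h_d$, $g_d$, and $g_{d-1}$. Let $\iota_\Pi$ map onto the first sets. Let $I_\Pi$ match the second set in degree $d$ with the third set in degree $d+1$. The set $\CH$ is finite because it injects into $\CA(w,\Pi)$.
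\end{proof}

\section{Generating functions and signed crystals.}\label{sec:appl}

\subsection{Morse inequalities for the Chevalley formula.}\label{subsec:morse}
We can also run the last argument without the Koszul complex. Abbreviate $h(x,C)=h(x,C,\emptyset)$. At a positive step across $H_{\alpha_i,k}$, apply \eqref{eq:K} and \eqref{eq:les} successively to $x,x',xt_i,x't_i,\dots$. This gives
\[
h(x,C_+)\ \trianglelefteq\ \sum_{c\ge0}q^{-ck}\Bigl(h(xt_i^c,C_-)+e^{-k\hg(x,\alpha_i)}h(x't_i^c,C_-)\Bigr).
\]
The sum is finite, since $xt_i^c\not\preceq y$ for large $c$. The other steps are covered by Lemma~\ref{lem:step}. Hence every alcove path $\Pi$ from $C$ to $C_*$, with $\mm(\Pi)=\{(i_1,k_1),\dots,(i_s,k_s)\}$, satisfies
\begin{equation}\label{eq:global}
\sum_{(A,\mathbf c)}u^{n(A)}e^{\omega(A)}q^{-\sum_jc_jk_j}\ \trianglerighteq\ h(w,C).
\end{equation}
Here the sum is over $(A,\mathbf c)\in\CA(w,\Pi)\times\BN^s$ with $y(A)\prod_jt_{i_j}^{c_j}=y$.

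As in \cite{LNS,KLN}, let $\bPar(\lambda)$ be the set of tuples of partitions $\bchi=(\chi^{(i)})_{i\in I}$ in which $\chi^{(i)}$ has at most $\max\{\pair{\lambda}{\alpha_i^\vee},0\}$ parts. Let $|\bchi|$ be the total size, and put $\iota(\bchi)=\sum_i\chi_1^{(i)}\alpha_i^\vee$. Let $\partial_y$ be the reduced zero divisor of $\sigma_y^\rho$ on $R(w,y)$, that is, the union of the $R(w,y')$ with $y'\prec y$.

\begin{thm}\label{thm:morse}
Let $w\in W$ and $y\succeq w$, and let $p$ be as in Section~\ref{sec:proofs}. For every $\lambda\in P$ and every weakly reduced $\lambda$-chain $\Gamma$,
\[
\sum_{\substack{A\in\CA(w,\Gamma),\ \bchi\in\bPar(\lambda)\\ \ed(A)t_{\down(A)+\iota(\bchi)}=y}}u^{n(A)}q^{-\height(A)-|\bchi|}e^{\wt(A)}\ \trianglerighteq\ \sum_du^d\gch H^d\bigl(R(w,y),\CO(\lambda)(-\partial_y)\bigr).
\]
In particular, $H^d$ vanishes if, for some such chain, no term on the left has $n(A)=d$.
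\end{thm}

\begin{proof}
Take $C_*=A_\circ$, $C=A_\circ+\lambda$, and $\nu_*=p^{-e}\rho$ with $e$ large. Then
\[
\lfloor D_w(\lambda+\nu_*)-E_w(\nu_*)\rfloor=D_w(\lambda)-\partial_y .
\]
So multiplication by $\sigma_w^\lambda$, which has degree $w\lambda$, identifies $\CF_w(C)$ with $\CO(\lambda)(-\partial_y)$. By \eqref{eq:wr}, the tuples $\mathbf c$ correspond to the elements $\bchi\in\bPar(\lambda)$: the entry of $\mathbf c$ at $(i,k)$ is the number of columns of length $k$ in $\chi^{(i)}$. Now multiply \eqref{eq:global} by $e^{w\lambda}$ and use \eqref{eq:omega}.
\end{proof}

\subsection{Necessity of the condition on simple crossings.}

\begin{thm}\label{thm:criterion}
Let $w\in W$, and let $\Pi_1,\Pi_2$ be alcove paths with the same endpoints. The following are equivalent.
\begin{enumerate}
\item There is a type-preserving sijection between $\CA(w,\Pi_1)$ and $\CA(w,\Pi_2)$.
\item There is a type-preserving graded sijection between them.
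\item $\mm(\Pi_1)=\mm(\Pi_2)$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:main} shows that (3) implies (2), and (2) trivially implies (1). To prove that (1) implies (3), put
\[
\bG_\Pi=\sum_{A\in\CA(w,\Pi)}(-1)^{n(A)}e^{\omega(A)}y(A),\qquad Z_\Pi=\prod_{(i,k)\in\mm(\Pi)}(1-q^{-k}t_i).
\]
Then $\bG_\Pi$ lies in the free module with basis $W$ over the unique factorization domain $\BZ[\widehat P][t_i\mid i\in I]$. It is nonzero, since only $A=\emptyset$ has $y(A)=w$.

At $u=-1$, the relation \eqref{eq:global} is an equality. It shows that every coefficient of the power series $\bG_\Pi Z_\Pi^{-1}$ depends only on $w$ and the endpoints of $\Pi$. Condition (1) gives $\bG_{\Pi_1}=\bG_{\Pi_2}$, and hence $Z_{\Pi_1}=Z_{\Pi_2}$. The elements $1-q^{-k}t_i$ are irreducible and pairwise non-associate, so (3) follows.
\end{proof}

\subsection{The signed crystal conjecture.}
Put $\CA(\Gamma)=\bigsqcup_{w\in W}\CA(w,\Gamma)$. We recall the construction in \cite[Section~5.4]{KLN}. Write $\lambda=\lambda^-+\lambda^+$ by separating the negative and positive coefficients of the fundamental weights. Let $\Gamma_0^*$ be the concatenation of lex chains $\Gamma^-$ and $\Gamma^+$ for $\lambda^-$ and $\lambda^+$. Then
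\[
\CA(\Gamma_0^*)=\bigsqcup_{v\in W}\CA(\Gamma^-,v)\times\CA(v,\Gamma^+),
\]
where $\CA(\Gamma^-,v)$ consists of the admissible subsets that end at $v$. Both factors are crystals, so their concatenation is a crystal by the tensor product rule. A reduced $\lambda$-chain $\Gamma$ is reached from $\Gamma_0^*$ by Yang-Baxter transformations and deletions of segments $(\beta,-\beta)$. Transporting the arrows through the corresponding moves gives a partial crystal structure on $\CA(\Gamma)$.

According to \cite[Conjecture~5.21]{KLN}, this structure extends to a crystal structure on all of $\CA(\Gamma)$, and the sijections $(I_1,I_2,Y)$ commute with the crystal operators. A sijection is an involution on the disjoint union of the two sets. If it commutes with the operators, then no arrow joins the domain of $Y$ to the domain of $I_1$.

The conjecture does not specify the crystal axioms in detail, nor the sequence of moves from $\Gamma_0^*$ to $\Gamma$, so we give two obstructions. The first involves no sequence of moves. It concerns \emph{seminormal} crystals, in which the weights along each $i$-string are symmetric under $s_{\alpha_i}$; crystals of integrable modules have this property. The second needs no crystal axioms on $\CA(\Gamma)$, and uses the shortest sequences of moves.

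\begin{prop}\label{prop:crystal}
In type $A_2$, let $\theta=\alpha_1+\alpha_2$ and $\lambda=-2\vpi_1+\vpi_2$. Consider the reduced $\lambda$-chains of \cite[Example~3.1]{KLN}:
\[
\Gamma_1=(\alpha_2,-\alpha_1,-\theta,-\alpha_1),\qquad\Gamma_2=(-\theta,-\alpha_1,\alpha_2,-\alpha_1).
\]
\begin{enumerate}
\item The set $\CA(\Gamma_1)$ has no seminormal crystal structure with weight function $\wt$.
\item Transport the crystal structure from $\Gamma_0^*$ to $\Gamma_2$ along any shortest sequence of moves. Then some arrow in $\CA(\Gamma_2)$ joins an element cancelled by the move from $\Gamma_2$ to $\Gamma_1$ to an element that is not cancelled. Hence no extension of this partial structure commutes with that move.
\end{enumerate}
\end{prop}

\begin{proof}
Write $W=S_3$ in one-line notation, with $\alpha_i=\ve_i-\ve_{i+1}$ and $\ve_1+\ve_2+\ve_3=0$. Edges with simple labels start at every vertex. The edges labeled $\theta$ are $213\to312$, $132\to231$, and $321\to123$.

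(1) The path $\Gamma_1$ crosses $H_{\alpha_2,1}$, $H_{\alpha_1,-1}$, $H_{\theta,0}$, $H_{\alpha_1,0}$, in this order. The last step can always be selected or omitted, and it does not affect the weight. The first three hyperplanes contain $\ve_2=\lambda+\ve_1$. So if $A$ starts at $w$ and reaches $w'\in W$ after three steps, then
\[
\wt(A)=w\lambda-w\ve_2+w'\ve_2=\ve_{w'(2)}-\ve_{w(1)}.
\]
The weights $-\alpha_1=\ve_2-\ve_1$ and $-\theta=\ve_3-\ve_1$ require $w(1)=1$. For these $w$, the values of $w'$ are as follows, where a dash marks an inadmissible subset.
\[
\begin{array}{c|cccccccc}
A\cap\{1,2,3\}&\emptyset&\{1\}&\{2\}&\{3\}&\{1,2\}&\{1,3\}&\{2,3\}&\{1,2,3\}\\\hline
w=123&123&132&213&-&312&231&312&-\\
w=132&132&123&312&231&213&-&-&312
\end{array}
\]
Two entries have $w'(2)=2$, and four have $w'(2)=3$. So $-\alpha_1$ has multiplicity $4$ in $\CA(\Gamma_1)$, while $s_{\alpha_2}(-\alpha_1)=-\theta$ has multiplicity $8$. This is impossible in a seminormal crystal.

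(2) Here $\Gamma^-=(-\theta,-\alpha_1,-\theta,-\alpha_1)$ and $\Gamma^+=(\alpha_2,\theta)$. Take $w=132$, $A=\{1,2\}$, and $A'=\{1,4\}$. Both subsets give the path $132\to231\to321=w_\circ$, which consists of Bruhat edges. As elements of $\CA(\Gamma^-,w_\circ)$, they have weights $\ve_2$ and $\ve_3$.

The crystal $\CA(\Gamma^-,w_\circ)$ is identified with $\CA(e,(\alpha_2,\theta,\alpha_2,\theta))$ by reversing paths and multiplying their vertices on the right by $w_\circ$. This identification preserves weights. The subsets without quantum edges form the highest weight crystal $B(2\vpi_2)$, by \cite{LP2}. Its weights have multiplicity one, so $\widetilde f_2A=A'$. The empty subset in $\CA(w_\circ,\Gamma^+)\cong B(\vpi_2)$ has weight $-\ve_1$, and it is annihilated by $\widetilde e_2$ and $\widetilde f_2$. Thus $\widetilde f_2A=A'$ holds in $\CA(\Gamma_0^*)$ as well, for either convention on tensor products.

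There are two shortest sequences from $\Gamma_0^*$ to $\Gamma_2$: reverse positions $3,4,5$ or positions $4,5,6$, and then delete $(-\theta,\theta)$. In the reversed segment, $A$ uses no edge and $A'$ uses one. A path with at most one edge in such a segment is determined by its start, $\ed$, and $\down$, so it cannot be cancelled. Neither subset meets the deleted segment. Both sequences therefore produce the arrow $\widetilde f_2\{1,2\}=\{1,4\}$ in $\CA(132,\Gamma_2)$.

Now reverse positions $1,2,3$ to obtain $\Gamma_1$. The subset $\{1,4\}$ uses one edge in this segment, so it is not cancelled. The subset $\{1,2\}$ reaches $321$ at the end of the segment. Since $321$ does not occur in the second row of the table, this subset is cancelled.
\end{proof}

\end{document}
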